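\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\su}{\mathrm{SU}_2}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\title[Exotic orbits of representations of surface groups]{Exotic mapping class group orbits for $\PGL_d(\C)$ representations of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

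\begin{document}

\begin{abstract}
In every genus $g\geq 2$, we construct Zariski dense representations of the surface group into $\PGL_d(\C)$ whose mapping class group orbit is infinite but not Zariski dense. More generally, up to finite index and a generically finite map, the orbit closure of any irreducible representation is also the orbit closure of a Zariski dense one. Our examples include Zariski dense representations fixed by the Torelli group, faithful dense representations into indefinite unitary groups with infinite bounded orbit, and counterexamples to the $\ell$-adic analogue of the Previte--Xia theorem in higher rank.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$, with fundamental group $\pi$. For a complex reductive group $G$, the mapping class group $\Mod(\Sigma)$ acts on the character variety $X(G)=\Hom(\pi,G)/\!\!/G$. We write $\mathcal O(\rho)$ for the Zariski closure of the orbit of $\rho$. When $G$ is simple, $X(G)$ has dimension $(2g-2)\dim G$ at every representation with Zariski dense image \cite{Go84}.

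\begin{definition}\label{def:exotic}
Let $G$ be simple. A representation $\rho\colon\pi\longrightarrow G$ is \emph{exotic} if its image is Zariski dense and $0<\dim\mathcal O(\rho)<(2g-2)\dim G$.
\end{definition}

An analogue of Ratner's theorem for character varieties would say that an infinite orbit is as large as the image of the representation allows, so that exotic representations do not exist. We show that they exist in every genus, and that they reproduce the orbit closures of all irreducible representations.

\begin{theorem}\label{thm:main}
Let $n\geq 1$, let $N$ be an odd prime not dividing $gn$, and let $d=(2g-1)nN^g$. There is a $\Mod(\Sigma)$-equivariant morphism
\[\Phi\colon X(\GL_n(\C))\longrightarrow X(\PGL_d(\C))\]
with the following property. For every irreducible $\rho\colon\pi\longrightarrow\GL_n(\C)$, there is a character $\chi\colon\pi\longrightarrow\C^*$ of finite order such that $\Phi(\rho\otimes\chi)$ has Zariski dense image and the fibre of $\Phi$ through $\rho\otimes\chi$ is finite. Moreover
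\[\dim\mathcal O(\Phi(\rho\otimes\chi))=\dim\mathcal O(\rho).\]
In particular, $\Phi(\rho\otimes\chi)$ is exotic whenever the orbit of $\rho$ is infinite.
\end{theorem}

The two orbit closures have more in common than their dimension. The stabilizer $\Gamma$ of $\chi$ has finite index in $\Mod(\Sigma)$, and $\rho'\mapsto\Phi(\rho'\otimes\chi)$ is a dominant, generically finite, equivariant map between the closures of the two $\Gamma$-orbits. Thus assuming that the image is Zariski dense in a simple group does not make the classification of orbit closures any easier. The cases $n=1$ and $n=2$ already give the following examples.

\begin{theorem}\label{thm:examples}
Let $N$ be an odd prime not dividing $g$.
\begin{enumerate}
\item For $n=1$, the map $\Phi$ has finite fibres and its image is fixed pointwise by the Torelli group. The representation $\Phi(\chi)$ is Zariski dense as soon as $\chi^{2N}\neq1$. It is exotic if $\chi$ has infinite order. The characters of finite order give infinitely many finite orbits of Zariski dense representations in one character variety.
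\item Let $d=(2g-1)N^g$. For every prime $\ell\equiv1 \pmod N$, there is a representation $\pi\longrightarrow\PGL_d(\Z_\ell)$ whose image is dense in an open subgroup, and whose orbit is infinite and contained in a subvariety of dimension $2g$.
\item There are $d_+,d_->0$ with $d_++d_-=2(2g-1)N^g$, and a faithful representation $\pi\longrightarrow\PU(d_+,d_-)$ with dense image, whose orbit is relatively compact and has Zariski closure of dimension $6g-6$.
\end{enumerate}
\end{theorem}

These results contrast with what is known in rank two. Previte and Xia \cite{PX02} showed that a representation with dense image in $\su$ has a dense orbit. Golsefidy and Tamam \cite{GT25,GT} studied Zariski and $\ell$-adic orbit closures in rank two. Among closed surfaces, their exceptional infinite orbits occur only in genus two. Rigidity theorems of the same kind hold for Deroin--Tholozan representations \cite{BFM24} and for free groups of large rank with compact targets \cite{CDM26}. For the higher rank problem and its links with Hodge theory, see \cite{Li24,Inv26}. We know of no earlier example of an exotic representation of a closed surface of genus at least three.

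Our starting point was the work of Detcherry, Le Fils and Santharoubane \cite{DLS22}. They prove that every irreducible representation into $\SL_2(\C)$ has a compatible pants decomposition, on each piece of which it is in particular irreducible. Their method is to look for a convenient representation in the closure of the orbit, and the Previte--Xia theorem is one of its inputs. In higher rank, both the method and the conclusion fail, even for Zariski dense representations with infinite orbit: our examples are reducible on every pair of pants (Proposition \ref{prop:pants}).

The closest earlier results concern \emph{finite} orbits. Finite orbits of representations with infinite image arise from quantum representations \cite{KS16,BKMS18} and from the Kodaira--Parshin construction, see \cite{LL24}. The monodromy of the latter was shown to be large by Salter--Tshishiku \cite{ST18} and Landesman--Litt--Sawin \cite{LLS24}, and the last assertion of Theorem \ref{thm:examples}(1) is close to their work. The map $\Phi$ is a Kodaira--Parshin construction with variable coefficients. It is an instance of the Long--Moody construction \cite{Lo94,Fu20}, and a higher genus relative of Katz's middle convolution \cite{Ka96}. The use of Schr\"odinger coefficients to untwist such actions follows Blanchet--Palmer--Shaukat \cite{BPS21}, see also \cite{DM24}. Our contribution is to treat the construction as a map between character varieties, and to prove that it makes the image Zariski dense while remembering its input.

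We do not classify orbit closures. We also obtain no example in a compact Lie group, since the Hermitian forms that appear are always indefinite.

The paper is organized as follows. In Section \ref{sec:construction} we define $\Phi$ and compute it on simple loops, each of which yields a projector. In Section \ref{sec:density} we show that the Lie algebra generated by these projectors contains $\mathfrak{sl}_d$, and that their kernels determine $\rho$ up to finitely many choices. This proves Theorem \ref{thm:main}. Section \ref{sec:examples} contains the proof of Theorem \ref{thm:examples} and the application to pants decompositions.

\section{Construction of the map $\Phi$}\label{sec:construction}

\subsection{Automorphisms of the free group}

Let $S$ be the complement of an open disc in $\Sigma$, with a base point on $\partial S$. The group $F=\pi_1(S)$ is free on $a_1,b_1,\dots,a_g,b_g$. We set
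\[F_i=\langle a_i,b_i\rangle,\qquad k_i=a_ib_ia_i^{-1}b_i^{-1},\qquad c=k_1\cdots k_g,\]
so that $\pi=F/\langle\!\langle c\rangle\!\rangle$. The mapping class group of $S$ is the group $\A$ of automorphisms of $F$ that fix $c$. It surjects onto the group $\mathrm{Aut}^+(\pi)$ of orientation-preserving automorphisms of $\pi$, with kernel generated by the conjugation by $c$. Moreover $\Mod(\Sigma)=\mathrm{Aut}^+(\pi)/\mathrm{Inn}(\pi)$. See \cite[Chapters 3, 4 and 8]{FM12}.

We will use the following elements of $\A$. Generators that are not mentioned are fixed, and $w_i=b_ia_i^{-1}b_i^{-1}a_{i+1}$ for $i<g$.
\begin{align*}
\alpha_i&\colon\ b_i\mapsto b_ia_i, \qquad\qquad \beta_i\colon\ a_i\mapsto a_ib_i,\\
\eta_i&\colon\ b_i\mapsto w_i^{-1}b_i,\quad a_{i+1}\mapsto w_i^{-1}a_{i+1}w_i,\quad b_{i+1}\mapsto b_{i+1}w_i,\\
\iota&\colon\ x\mapsto (b_1a_1)x^{-1}(b_1a_1)^{-1}\quad\text{for }x=a_1,b_1,\\
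\theta&\colon\ (a_j,b_j)\mapsto(a_{j+1},b_{j+1})\ \text{ for }j<g,\quad (a_g,b_g)\mapsto(c^{-1}a_1c,c^{-1}b_1c).
\end{align*}
We call \emph{simple loops} the elements of the $\A$-orbit of $a_1$. They include
\begin{equation}\label{eq:simple}
\begin{gathered}
a_i=\theta^{i-1}(a_1),\qquad a_ib_i^{\pm1}=\beta_i^{\pm1}(a_i),\qquad b_i^{-1}=\alpha_i(a_ib_i^{-1}),\\
(b_ia_i)^{-1}=\alpha_i(b_i^{-1}),\qquad b_i^{-1}a_{i+1}=\eta_i(a_ib_i^{-1}).
\end{gathered}
\end{equation}

\subsection{The Schr\"odinger representation}

Fix $n$ and $N$ as in Theorem \ref{thm:main}. Let $\zeta=e^{2i\pi/N}$ and $q=\zeta^g$, so that $q\neq1$. Define a unitary representation $\tau$ of $F$ on $W=(\C^N)^{\otimes g}$ by letting $a_i$ and $b_i$ act on the $i$-th factor by $e_j\mapsto\zeta^je_j$ and $e_j\mapsto e_{j+1}$, where $j\in\Z/N\Z$. For $x,y\in F$ we have
\begin{equation}\label{eq:heis}
\tau(xyx^{-1}y^{-1})=\zeta^{\langle x,y\rangle},\qquad\tau(x)^N=1,\qquad\tau(c)=q,
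\end{equation}
where $\langle\cdot,\cdot\rangle$ is the intersection form. The second equality uses that $N$ is odd.

To a representation $\rho\colon\pi\longrightarrow\GL_n(\C)$ we associate the representation $\sigma=\rho\otimes\tau$ of $F$ on $V=\C^n\otimes W$. We write $r=\dim V=nN^g$, and we regard operators on $\C^n$ or on $W$ as operators on $V$.

\begin{lemma}\label{lem:schrodinger}
\begin{enumerate}
\item For $\varphi\in\A$, there is a unitary operator $\Omega_\varphi$ on $W$, unique up to a scalar, such that $\tau(\varphi(x))=\Omega_\varphi\tau(x)\Omega_\varphi^{-1}$ for all $x\in F$. If $\varphi$ acts trivially on homology, then $\Omega_\varphi$ can be chosen in $\tau(F)$, and $\tau\circ\varphi^N=\tau$.
\item If $\rho$ is irreducible, then so is $\rho\otimes\tau$. If moreover $\rho'\otimes\tau\simeq\rho\otimes\tau$, then $\rho'\simeq\rho\otimes\varepsilon$ for a character $\varepsilon$ with $\varepsilon^N=1$.
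\end{enumerate}
\end{lemma}

\begin{proof}
The first two relations of \eqref{eq:heis}, written for the generators, present the matrix algebra $\End(W)$. Since $\varphi$ preserves the intersection form, $\tau\circ\varphi$ satisfies them as well. This gives $\Omega_\varphi$. If $\varphi$ acts trivially on homology, then $\tau\circ\varphi=\varepsilon\tau$ for a character with $\varepsilon^N=1$. Writing $\varepsilon=\zeta^{\langle y,\cdot\rangle}$, we may take $\Omega_\varphi=\tau(y)$, whose $N$-th power is $1$.

If $\rho$ is irreducible, then $\rho\otimes\tau$ is semisimple on the finite index normal subgroup $\ker\tau$, hence on $F$. The representation $\End(W)$ is the sum of the $N^{2g}$ characters with $\varepsilon^N=1$. Therefore
\[\Hom_F(\rho\otimes\tau,\rho'\otimes\tau)=\bigoplus_{\varepsilon^N=1}\Hom_\pi(\rho\otimes\varepsilon,\rho').\]
This proves the last assertion. Finally, $\rho\otimes\varepsilon\simeq\rho$ implies $\varepsilon^n=1$ by taking determinants, hence $\varepsilon=1$. So $\rho\otimes\tau$ has only scalar endomorphisms and is irreducible.
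\end{proof}

\subsection{Representations on spaces of cocycles}

A cocycle is a map $u\colon F\longrightarrow V$ such that $u(xy)=u(x)+\sigma(x)u(y)$. Its values on a free basis of $F$ can be chosen arbitrarily. The coboundary of $v\in V$ is the cocycle $\partial v(x)=(\sigma(x)-1)v$. Set
\[H=H_\rho=\{u\in Z^1(F,V)\mid u(c)=0\}.\]
Since $\partial v(c)=(q-1)v$, we have $Z^1(F,V)=H\oplus\partial V$. Hence $H\simeq H^1(S;V)$ has dimension $d=(2g-1)r$ for every $\rho$. Note that
\begin{equation}\label{eq:conjc}
u(c^{-1}xc)=q^{-1}u(x)\qquad\text{for }u\in H,\ x\in F.
\end{equation}

For $\varphi\in\A$, put $\varphi\cdot\rho=\rho\circ\varphi^{-1}$. The formula $L_\varphi u=\Omega_\varphi\,(u\circ\varphi^{-1})$ defines an isomorphism $L_\varphi\colon H_\rho\longrightarrow H_{\varphi\cdot\rho}$, and $L_{\varphi\varphi'}=L_\varphi L_{\varphi'}$ up to a scalar.

\begin{definition}
For $\gamma\in\pi$, choose $p_\gamma\in\A$ inducing the automorphism $x\mapsto\gamma x\gamma^{-1}$ of $\pi$. We define $\Phi_\rho(\gamma)\in\PGL(H_\rho)$ as the class of
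\[u\longmapsto\rho(\gamma)\,\Omega_{p_\gamma}\,(u\circ p_\gamma^{-1}).\]
\end{definition}

This operator maps $H_\rho$ to itself because $p_\gamma\cdot\rho=\rho(\gamma)^{-1}\rho\,\rho(\gamma)$. By \eqref{eq:conjc}, its class does not depend on the choice of $p_\gamma$. The operators $\rho(\gamma)$ commute with the operators $\Omega_\varphi$. It follows that $\Phi_\rho$ is a homomorphism and that
\begin{equation}\label{eq:equiv}
L_\varphi\,\Phi_\rho(\gamma)\,L_\varphi^{-1}=\Phi_{\varphi\cdot\rho}(\varphi(\gamma)).
\end{equation}

The spaces $H_\rho$ form an algebraic vector bundle over $\Hom(\pi,\GL_n(\C))$, and in a local trivialization $\Phi_\rho(\gamma)$ depends regularly on $\rho$. Conjugate representations $\rho$ give conjugate representations $\Phi_\rho$. We therefore obtain a morphism
\[\Phi\colon X(\GL_n(\C))\longrightarrow X(\PGL_d(\C)),\qquad\Phi(\rho)=[\Phi_\rho],\]
which is $\Mod(\Sigma)$-equivariant by \eqref{eq:equiv}.

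\subsection{The image of a simple loop}

We say that $x\in F$ is \emph{non-resonant} if no eigenvalue of $\rho(x)$ is an $N$-th root of unity. Since $\sigma(x)^N=\rho(x)^N$, the operators $\sigma(x)-1$ and $\sigma(x)-q$ are then invertible.

Let $\Lambda$ be the subgroup generated by $\iota(a_1)=b_1a_1^{-1}b_1^{-1}$ and $F_2,\dots,F_g$, so that $F=\Lambda*\langle b_1\rangle$. For a simple loop, written as $\delta=\varphi(a_1)$, we set $\Lambda_\delta=\varphi(\Lambda)$ and
\[K_\delta=\{u\in H\mid u(\delta)=0\},\qquad E_\delta=\{u\in H\mid u|_{\Lambda_\delta}\text{ is a coboundary}\}.\]

\begin{lemma}\label{lem:push}
Let $\delta$ be a simple loop.
\begin{enumerate}
\item The element $\Phi_\rho(\delta)^N$ has a lift $T_\delta\in\GL(H)$ which is the identity on $K_\delta$, preserves $E_\delta$, and satisfies $(T_\delta u)(\delta)=\rho(\delta)^Nu(\delta)$.
\item If $\delta$ is non-resonant, then $u\mapsto u(\delta)$ is an isomorphism $E_\delta\longrightarrow V$, so that $H=E_\delta\oplus K_\delta$. Moreover,
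\begin{equation}\label{eq:E}
u(x)=(\sigma(x)-1)(\sigma(\delta)-q)^{-1}u(\delta)\qquad\text{for }u\in E_\delta,\ x\in\Lambda_\delta.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} we may assume that $\varphi=1$. Write $a=a_1$, $b=b_1$ and $A=\sigma(a)$. The element $z=a^{-1}c=(ba^{-1}b^{-1})k_2\cdots k_g$ belongs to $\Lambda$, and
\[\sigma(z)=qA^{-1},\qquad u(z)=-A^{-1}u(a)\quad\text{for }u\in H.\]

Consider the automorphism
\[\psi\colon\ a\mapsto a,\qquad b\mapsto zba,\qquad x\mapsto zxz^{-1}\quad\text{for }x\in F_2,\dots,F_g.\]
It acts on $\Lambda$ as the conjugation by $z$, so it fixes $z$ and $c=az$. In $\pi$ we have $z=a^{-1}$, so we may take $p_a=\psi^{-1}$. Since $\tau\circ\psi^N=\tau$, the operator $T_au=A^N(u\circ\psi^N)$ lifts $\Phi_\rho(a)^N$. It preserves $E_a$ because $\psi(\Lambda)=\Lambda$, and $(T_au)(a)=A^Nu(a)$. If $u\in K_a$, then $u$ vanishes on the powers of $a$ and of $z$. As $\sigma(z)^N=A^{-N}$, we get
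\[u(z^Nba^N)=A^{-N}u(b),\qquad u(z^Nxz^{-N})=A^{-N}u(x).\]
Thus $T_au=u$, which proves (1).

Now let $a$ be non-resonant. Then $\sigma(z)-1$ is invertible, so a coboundary on $\Lambda$ equals $\partial v$ for a unique $v$. The cocycles of $F$ that restrict to coboundaries on $\Lambda$ are therefore parametrized by the pairs $(v,u(b))\in V^2$. They form the space $E_a\oplus\partial V$, so $\dim E_a=r$. For $u\in E_a$, evaluating at $z$ gives $u(a)=(A-q)v$, which is \eqref{eq:E}. If $u(a)=0$, then $v=0$ and
\[0=u(ba^{-1}b^{-1})=(1-\sigma(ba^{-1}b^{-1}))u(b).\]
Hence $u(b)=0$ and $u=0$. This proves (2).
\end{proof}

For a non-resonant simple loop $\delta$, we denote by $P_\delta$ the projector onto $E_\delta$ with kernel $K_\delta$. It has rank $r$. By the lemma, $K_\delta=\ker(T_\delta-1)$ and $E_\delta=\im(T_\delta-1)$, so $P_\delta$ is a polynomial in $T_\delta$.

\section{Zariski density and the fibres of $\Phi$}\label{sec:density}

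Most of this section is taken up by the proof of the following criterion.

\begin{proposition}\label{prop:dense}
Let $\rho$ be irreducible. Assume that:
\begin{itemize}
\item[-] for each generator $x\in\{a_1,b_1,\dots,a_g,b_g\}$, the Zariski closure of the group generated by $\rho(x)^N$ contains a scalar different from $\pm1$;
\item[-] the element $a_1a_2$ is non-resonant.
\end{itemize}
Then $\Phi_\rho$ is irreducible, and its image is either finite or Zariski dense in $\PGL(H)$.
\end{proposition}

The first hypothesis implies that $\rho(x)^N$ fixes no nonzero vector. Hence all the generators are non-resonant.

\subsection{Irreducibility}

Let $\nu=\alpha_1\beta_1^{-1}$, so that $\nu(a_1)=b_1^{-1}$. For $1\leq i\leq g$, let $\D_i$ consist of the four simple loops
\[\delta=\theta^{i-1}\varphi(a_1),\qquad\varphi\in\{1,\ \iota^{-1},\ \nu,\ \nu\iota^{-1}\},\]
and let $\D$ be the union of the $\D_i$. For such a loop, put $\delta'=\theta^{i-1}\varphi\iota(a_1)$. The following properties are read off from the definitions.
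\begin{itemize}
\item[(a)] The set $\D_i$ lies in $F_i$ and contains $a_i$ and $b_i^{-1}$. Each of its elements is conjugate to $a_i^{\pm1}$ or $b_i^{\pm1}$.
\item[(b)] For $\delta\in\D_i$, the group $\Lambda_\delta$ is generated by $\delta'$, the $F_j$ with $j>i$, and the $c^{-1}F_jc$ with $j<i$.
\item[(c)] Both $a_i$ and $b_i^{-1}$ occur as $\delta'$ for some $\delta\in\D_i$.
\end{itemize}
Suppose that all the generators are non-resonant. By (a), so are all the elements of $\D$. By (b), \eqref{eq:conjc} and \eqref{eq:E}, for $\delta\in\D_i$, $u\in E_\delta$ and $x\in F_j$ we have
\begin{equation}\label{eq:cross}
u(x)=\lambda\,(\sigma(x)-1)(\sigma(\delta)-q)^{-1}u(\delta),\qquad
\lambda=\begin{cases}1&\text{if }j>i,\\ q&\text{if }j<i.\end{cases}
\end{equation}

\begin{lemma}\label{lem:irreducible}
If $\rho$ is irreducible and all the generators are non-resonant, then the projectors $P_\delta$, $\delta\in\D$, act irreducibly on $H$.
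\end{lemma}

\begin{proof}
We first check that the $E_\delta$ span $H$. The image of the standard basis under $\theta^{i-1}$ is a free basis of $F$. By (b) and (c), the sum of the spaces $E_\delta\oplus\partial V$ over $\delta\in\D_i$ therefore contains cocycles that vanish on $F_j$ for all $j>i$ and take arbitrary values at $a_i$ and $b_i$. Subtracting such cocycles for $i=g,g-1,\dots,1$ reduces any cocycle to zero. Hence $\sum_{\delta\in\D}E_\delta=H$.

Let $Y\subset H$ be a subspace invariant under all the $P_\delta$. For $\delta\in\D$, let $Y_\delta=\{u(\delta)\mid u\in Y\}$. By invariance, every element of $Y_\delta$ is the value at $\delta$ of a cocycle in $Y\cap E_\delta$. Put
\[M_\delta=(\sigma(\delta)-1)^{-1}Y_\delta,\qquad M'_\delta=(\sigma(\delta)-q)^{-1}Y_\delta.\]
These two spaces have the same dimension. If $\delta\in\D_i$ and $x\in\D_j$ with $i\neq j$, then \eqref{eq:cross} gives $M'_\delta\subset M_x$, and likewise $M'_x\subset M_\delta$. So all these spaces have the same dimension, and $M'_\delta=M_x$. In particular $M_\delta$ and $M'_\delta$ depend only on $i$. Call them $M_i$ and $M'_i$, so that $M'_i=M_j$ for $i\neq j$. Applying \eqref{eq:E} to a loop with $\delta'=a_i$ and to $x=a_i$ gives $M'_i\subset M_i$ as well. Thus all these spaces are equal to a single subspace $M$.

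For $\delta\in\D$ we now have $Y_\delta=(\sigma(\delta)-1)M=(\sigma(\delta)-q)M$. Taking differences gives $M\subset Y_\delta$, hence $M=Y_\delta$ and $\sigma(\delta)M=M$. Since $\D$ generates $F$ and $\sigma$ is irreducible by Lemma \ref{lem:schrodinger}, either $M=0$ or $M=V$. In the first case the elements of $Y$ vanish on $\D$, so $Y=0$. In the second case $Y$ contains every $E_\delta$, so $Y=H$.
\end{proof}

We also need the relative position of two projectors. Let $\delta\in\D_i$ and $x\in\D_j$ with $i<j$, and write $\Delta=\sigma(\delta)$ and $X=\sigma(x)$. By \eqref{eq:cross}, the operator $P_\delta P_x$ acts on $E_\delta\simeq V$ by the invertible operator
\[t=q(\Delta-1)(X-1)(X-q)^{-1}(\Delta-q)^{-1}.\]
The identity $(\Delta-q)(X-q)-q(\Delta-1)(X-1)=(1-q)(\Delta X-q)$ gives
\begin{equation}\label{eq:t}
1-t=(1-q)(\sigma(\delta x)-q)(X-q)^{-1}(\Delta-q)^{-1}.
\end{equation}
The homology class of $\delta x$ is nonzero modulo $N$, so $\sigma(\delta x)$ is not a scalar and $t\neq1$. Thus $t$ is not idempotent, and $P_\delta$ and $P_x$ do not commute.

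\subsection{Lie algebras generated by projectors}

The next lemma is linear algebra. It rests on a principle familiar from Lie algebras graded by root systems \cite{BM92}: with three blocks available, associative products can be recovered from brackets.

\begin{lemma}\label{lem:lie}
Let $\mathcal P\subset\End(H)$ be a set of projectors of rank $r$, with $0<2r<\dim H$, that acts irreducibly. Assume that:
\begin{itemize}
\item[-] the graph on $\mathcal P$ whose edges are the non-commuting pairs is connected;
\item[-] there are $P,\widetilde P\in\mathcal P$ such that $P\widetilde P$ and $1-P\widetilde P$ are invertible on $\im P$.
\end{itemize}
Then the Lie algebra $\g$ generated by $\mathcal P$ contains $\mathfrak{sl}(H)$.
\end{lemma}

\begin{proof}
\emph{Step 1: three blocks.} In the decomposition $H=\im P\oplus\ker P$, write $\widetilde P=\left(\begin{smallmatrix}t&x\\ y&*\end{smallmatrix}\right)$. The blocks $x$ and $y$, viewed as operators on $H$, are eigencomponents of $\widetilde P$ for $\mathrm{ad}\,P$. So they lie in $\g$. The equality $\widetilde P^2=\widetilde P$ gives $xy=t(1-t)$, which is invertible on $\im P$. For any polynomial $f$ we have
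\[[[x,y],f(xy)x]=2xy\,f(xy)x,\]
so $f(xy)x\in\g$ by induction on the degree. In particular $\g$ contains $e_{12}=(xy)^{-1}x$ and $e_{21}=y$. Put
\[P_1=e_{12}e_{21}=P,\qquad P_2=e_{21}e_{12}=P-[e_{12},e_{21}],\qquad P_3=1-P_1-P_2.\]
These are projectors with $P_iP_j=0$ for $i\neq j$. The first two have rank $r$ and lie in $\g$, and $P_3\neq0$.

\emph{Step 2: an associative algebra.} The algebra $\g$ is stable under $\mathrm{ad}\,P_1$ and $\mathrm{ad}\,P_2$. It is therefore the sum of its block diagonal part and of the spaces $\g_{ij}=\g\cap P_i\End(H)P_j$ with $i\neq j$. For distinct $i,j,k$, the product of an element of $\g_{ij}$ with an element of $\g_{jk}$ equals their bracket, so $\g_{ij}\g_{jk}\subset\g_{ik}$. Set
\[\g^+=\g_{13}+\g_{23},\qquad\g^-=\g_{31}+\g_{32}.\]
Then $\g=\g^-\oplus\g^0\oplus\g^+$, where $\g^0$ is the centralizer of $P_3$ in $\g$.

We claim that $\g^+\g^-\g^+\subset\g^+$. Let $x_1\in\g_{i3}$, $x_2\in\g_{3j}$ and $x_3\in\g_{j3}$, and let $\{j,k\}=\{1,2\}$. Since $x_2x_3=(x_2e_{jk})(e_{kj}x_3)$, we may assume that $j\neq i$. Then $x_1x_2\in\g_{ij}$ and $x_1x_2x_3\in\g_{i3}$, as claimed. In the same way, $\g^-\g^+\g^-\subset\g^-$. Hence
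\[\mathfrak a=\g^+\oplus\g^-\oplus\g^+\g^-\oplus\g^-\g^+\]
is an associative algebra, where products denote linear spans. It contains $\g^\pm$ and is normalized by $\g^0$, so $[\g,\mathfrak a]\subset\mathfrak a$. By irreducibility $\g\neq\g^0$. Multiplying by $e_{12}$ or $e_{21}$ if necessary, we see that $\g_{13}+\g_{31}\neq0$. Thus $P$ does not commute with $\mathfrak a$.

\emph{Step 3: $\mathfrak a=\End(H)$.} The connected group generated by $\exp(\g)$ acts irreducibly on $H$ and normalizes $\mathfrak a$. If $\mathfrak r$ is the radical of $\mathfrak a$, then $\mathfrak rH$ is a proper invariant subspace, so $\mathfrak r=0$. The group fixes each of the finitely many central idempotents of $\mathfrak a$, so these are scalars. Thus $\mathfrak a$ is a simple algebra containing $1$.

Let $R\in\mathcal P$, and let $\mathfrak a^\pm$ be the eigenspaces of $\mathrm{ad}\,R$ on $\mathfrak a$ for the eigenvalues $\pm1$. The space $\mathfrak a^++\mathfrak a^-+\mathfrak a^+\mathfrak a^-+\mathfrak a^-\mathfrak a^+$ is a two-sided ideal of $\mathfrak a$, stable under multiplication by $R$. If it is zero, then $R$ commutes with $\mathfrak a$. Otherwise it contains $1$, and $R\in\mathfrak a$. Consequently $P\in\mathfrak a$, and by connectedness of the graph $\mathcal P\subset\mathfrak a$. Burnside's theorem gives $\mathfrak a=\End(H)$.

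So $\g^+$ and $\g^-$ are the two full off-diagonal blocks of $\End(H)$ with respect to $P_3$. These blocks generate $\mathfrak{sl}(H)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Irreducibility follows from Lemma \ref{lem:irreducible}, since $P_\delta$ is a polynomial in $T_\delta$.

We apply Lemma \ref{lem:lie} to $\mathcal P=\{P_\delta\mid\delta\in\D\}$. We have $\dim H=(2g-1)r>2r$. The graph is connected, since projectors from different sets $\D_i$ do not commute. By \eqref{eq:t} and the non-resonance of $a_1a_2$, the pair $(P_{a_1},P_{a_2})$ satisfies the second hypothesis. Hence the Lie algebra generated by $\mathcal P$ contains $\mathfrak{sl}(H)$.

Let $G\subset\GL(H)$ be the preimage of the Zariski closure of $\Phi_\rho(\pi)$, and let $\mathfrak h$ be its Lie algebra. For $\delta\in\D$, the operator $T_\delta$ is the identity on $K_\delta$ and acts by $\rho(\delta)^N$ on $E_\delta\simeq V$. By (a) and the first hypothesis, $G$ contains $1+(s-1)P_\delta$ for some scalar $s\neq\pm1$. Conjugation by this element acts on the three eigenspaces of $\mathrm{ad}\,P_\delta$ by the distinct scalars $s,1,s^{-1}$. Hence $\mathfrak h$ is stable under $\mathrm{ad}\,P_\delta$.

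It follows that $\mathfrak h$ is normalized by $\mathfrak{sl}(H)$. It contains the scalars, so it is either $\C$ or $\mathfrak{gl}(H)$.
\end{proof}

\subsection{Recovering the representation}

\begin{proposition}\label{prop:fibre}
Let $\rho$ be irreducible, with $\Phi_\rho$ Zariski dense. Assume that the loops listed in \eqref{eq:simple} are non-resonant for $\rho$. If $\Phi(\rho')=\Phi(\rho)$, then $\rho'\simeq\rho\otimes\varepsilon$ for a character with $\varepsilon^N=1$.
\end{proposition}

\begin{proof}
We use primes for the objects attached to $\rho'$. The fibre of $\Hom(\pi,\PGL_d(\C))\longrightarrow X(\PGL_d(\C))$ through a Zariski dense representation is a single conjugacy class. So there is an isomorphism $f\colon H\longrightarrow H'$ conjugating $\Phi_\rho$ to $\Phi_{\rho'}$.

Let $\delta$ be one of the loops in \eqref{eq:simple}. Then $fT_\delta f^{-1}=\lambda T'_\delta$ for a scalar $\lambda$. By Lemma \ref{lem:push}(1), the right-hand side acts by $\lambda$ on $K'_\delta$, which has dimension at least $d-r>r$. The only eigenspace of $T_\delta$ of dimension greater than $r$ is $K_\delta$, of dimension $d-r$. Hence $f(K_\delta)=K'_\delta$. A cocycle vanishes at $x$ if and only if it vanishes at $x^{-1}$. So for $x=\delta^{\pm1}$ there is $f_x\in\GL(V)$ such that
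\[(fu)(x)=f_x\,u(x)\qquad\text{for all }u\in H.\]

In the expansion of $u(c)$, the coefficient of $u(b_j)$ is the invertible operator
\[\sigma(k_1\cdots k_{j-1}a_j)\,(1-\sigma(b_ja_j^{-1}b_j^{-1})).\]
So the values of $u\in H$ can be prescribed on all the generators except any one $b_j$. In particular, each of the pairs $(u(a_i),u(b_i))$ and $(u(b_i),u(a_{i+1}))$ takes all values in $V^2$.

Fix $i$, and write $a=a_i$, $b=b_i$, $A=\sigma(a)$ and $B=\sigma(b)$. We have
\[u(ab)=u(a)+Au(b),\quad u(ba)=u(b)+Bu(a),\quad u(ab^{-1})=u(a)-AB^{-1}u(b).\]
Comparing with the same identities for $fu$ gives
\[f_aA=A'f_b,\qquad f_bB=B'f_a,\qquad f_aAB^{-1}=A'B'^{-1}f_b.\]
The first and third equalities imply $f_bB=B'f_b$. The second then gives $f_a=f_b$, and this operator intertwines $\sigma$ and $\sigma'$ on $F_i$. Finally, the identity $u(b_i^{-1}a_{i+1})=\sigma(b_i)^{-1}(u(a_{i+1})-u(b_i))$ gives $f_{b_i}=f_{a_{i+1}}$. Thus $\sigma\simeq\sigma'$, and Lemma \ref{lem:schrodinger} concludes the proof.
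\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Recall that having Zariski dense image is a Zariski open condition in $\Hom(\pi,\PGL_d(\C))$. Indeed, a subgroup acting irreducibly on $\mathfrak{sl}_d$ is finite or Zariski dense. By Jordan's theorem, the irreducible representations of finite subgroups of $\PGL_d(\C)$ have bounded dimension. So a subgroup is Zariski dense if and only if it acts irreducibly on $\mathfrak{sl}_d$ and on one fixed irreducible representation of $\PGL_d(\C)$ of large dimension, and irreducibility is open.

Let $\rho$ be irreducible. Let $U\subset\Hom(\pi,\C^*)$ be the set of characters $\chi$ such that $\Phi_{\rho\otimes\chi}$ is Zariski dense and the loops in \eqref{eq:simple} are non-resonant for $\rho\otimes\chi$. This set is Zariski open.

To see that it is non-empty, choose the $2g$ numbers $\chi(a_i),\chi(b_i)$ algebraically independent over the field generated by the matrix entries of $\rho$. Every loop with nonzero homology class is then non-resonant. Let $x$ be a generator, and let $\mu_1,\dots,\mu_n$ be the eigenvalues of $(\chi(x)\rho(x))^N$. Any relation $\prod\mu_j^{m_j}=1$ forces $\sum m_j=0$. Hence the Zariski closure of the group generated by this matrix contains all the scalars. The image of $\Phi_{\rho\otimes\chi}$ is infinite by Lemma \ref{lem:push}, so $\chi\in U$ by Proposition \ref{prop:dense}.

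Characters of finite order are Zariski dense in $\Hom(\pi,\C^*)$, so $U$ contains one. Call it $\chi$. By Proposition \ref{prop:fibre}, the fibre of $\Phi$ through $\rho\otimes\chi$ is finite.

Let $\Gamma$ be the stabilizer of $\chi$. The map $\rho'\mapsto\Phi(\rho'\otimes\chi)$ is $\Gamma$-equivariant, so it sends the Zariski closure of $\Gamma\cdot\rho$ dominantly to that of $\Gamma\cdot\Phi(\rho\otimes\chi)$. Its fibre through each point of $\Gamma\cdot\rho$ is finite, so it is generically finite on every irreducible component. As $\Gamma$ has finite index in $\Mod(\Sigma)$, we obtain
\[\dim\mathcal O(\Phi(\rho\otimes\chi))=\dim\mathcal O(\rho)\leq2gn^2<(2g-2)(d^2-1).\]
This completes the proof.\qed

\section{Examples}\label{sec:examples}

\subsection{Unitary representations}

\begin{lemma}\label{lem:hermitian}
If $\rho$ is unitary, then $\Phi_\rho$ takes its values in a group $\PU(d_+,d_-)$ with $d_+,d_->0$.
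\end{lemma}

\begin{proof}
Since $q\neq1$, the cohomology of $\partial S$ with coefficients in $V$ vanishes, and $H\simeq H^1(S;V)\simeq H^1(S,\partial S;V)$. By Poincar\'e duality, $\sqrt{-1}$ times the cup product is a non-degenerate Hermitian form on $H$. The operators defining $\Phi_\rho$ preserve it, because they are induced by orientation-preserving homeomorphisms and unitary isomorphisms of local systems.

The form depends continuously on $\rho$, and $\Hom(\pi,\mathrm U_n)$ is connected \cite{AB83}. It is therefore enough to find one $\rho$ for which the form is indefinite. Take $\rho=\chi\cdot\mathrm{Id}$, with $\chi$ unitary and $a_1,a_2$ non-resonant. The operators $T_{a_1}$ and $T_{a_2}$ preserve the form, so $P_{a_1}$ and $P_{a_2}$ are self-adjoint. If the form were definite, the eigenvalues of $P_{a_1}P_{a_2}$ would lie in $[0,1]$. But by the formula for $t$ above, one of them is
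\[q\,\frac{(\chi(a_1)-1)(\chi(a_2)-1)}{(\chi(a_1)-q)(\chi(a_2)-q)},\]
which is unbounded as $\chi(a_1)$ tends to $q$.
\end{proof}

\subsection{Characters}

In this subsection $n=1$.

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
The Torelli group fixes every character, so it fixes the image of $\Phi$ pointwise. By Lemma \ref{lem:push}, the characteristic polynomial of $T_\delta$ is $(X-1)^{d-r}(X-\chi(\delta)^N)^r$, also when $\chi(\delta)^N=1$. Since $d-r>r$, the point $\Phi(\chi)$ determines $\chi(\delta)^N$ for every simple loop $\delta$. Hence $\Phi$ has finite fibres.

Assume that $\xi=\chi^{2N}$ is non-trivial. We may replace $\chi$ by any element of its orbit. Using $\theta$, we make $\xi$ non-trivial on $F_1$. Suppose that $\xi$ is non-trivial on $F_1,\dots,F_i$ and trivial on $F_{i+1}$. Using $\beta_i$ if necessary, we have $\xi(a_i)\neq1$, and then $\xi\circ\eta_i$ is non-trivial on $F_1,\dots,F_{i+1}$. So we may assume that $\xi$ is non-trivial on every $F_i$. Using the $\alpha_i$ and $\beta_i$, we may then assume that it is non-trivial on every generator. If $\chi(a_1a_2)^N=1$, we precompose with $\iota$, which changes this number to $\chi(a_2)^{2N}\neq1$.

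Proposition \ref{prop:dense} now applies. If the image of $\Phi_\chi$ were finite, it would preserve a definite Hermitian form. By irreducibility, this form would be proportional to the indefinite form of Lemma \ref{lem:hermitian}. (That lemma applies because $\chi$ then has finite order, by Lemma \ref{lem:push}.) Hence $\Phi_\chi$ is Zariski dense.

Finally, the powers of $\alpha_i$ and $\beta_i$ show that a character with finite orbit has finite order, and the converse is clear. The remaining assertions follow, since $\Phi$ is equivariant with finite fibres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
Fix a field embedding of $\Q_\ell$ into $\C$. Since $\ell\equiv1\pmod N$, the matrices $\tau(x)$ have entries in $\Z_\ell$. Let $\chi\colon\pi\longrightarrow\Z_\ell^\times$ have infinite order. By Lemma \ref{lem:schrodinger}, we can choose $\Omega_{p_\gamma}\in\tau(F)$. Then $\Phi_\chi$ preserves the lattice of cocycles with values in $\Z_\ell^r$, and so takes its values in $\PGL_d(\Z_\ell)$.

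The image is Zariski dense by part (1). Its closure is an infinite compact $\ell$-adic Lie group, whose Lie algebra is a nonzero subspace of $\mathfrak{sl}_d(\Q_\ell)$ invariant under a Zariski dense subgroup. This closure is therefore open. The orbit is infinite by part (1), and it lies in the image under $\Phi$ of a torus of dimension $2g$.
\end{proof}

\subsection{Faithful representations}

In this subsection $n=2$. Faithfulness comes from reducing modulo $N$, where $q$ becomes $1$.

\begin{lemma}\label{lem:faithful}
Let $\chi$ be a character of finite order and let $\gamma\in\pi\setminus\{1\}$. There is $\rho\colon\pi\longrightarrow\SL_2(\C)$ such that $\Phi_{\rho\otimes\chi}(\gamma)\neq1$.
\end{lemma}

\begin{proof}
Surface groups are residually free \cite{Ba62}, so $\gamma$ survives in a free quotient of $\pi$, of rank $m$ say. Let $\mu$ be a root of unity whose powers include $\zeta$ and the values of $\chi$. Let $R$ be the coordinate ring of $\SL_2^m$ over $\Z[\mu]$, embedded in $\C$. Let $\rho\colon\pi\longrightarrow\SL_2(R)$ be given by the universal representation of the free quotient, and put $\sigma=\rho\otimes\chi\otimes\tau$.

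Since $\tau\circ p_\gamma^N=\tau$, the operator $Tu=\sigma(\gamma)^N(u\circ p_\gamma^{-N})$ acts on the free $R$-module of all cocycles with values in $R^r$. Over $\C$, its restriction to $H$ lifts $\Phi_{\rho\otimes\chi}(\gamma)^N$. We have
\[T(\partial v)=\partial(\sigma(\gamma)^Nv),\qquad(Tu)(c)=\sigma(\gamma)^Nu(c).\]
Let $f$ and $h$ be the characteristic polynomials of $\sigma(\gamma)^N$ and of $T|_H$. The characteristic polynomial of $T$ is $fh$, so $h\in R[X]$.

Let $k$ be a residue field of $\Z[\mu]$ of characteristic $N$. The group $\SL_2(k((s)))$ contains a Schottky group of rank $m$, that is, a free subgroup whose non-trivial elements have no eigenvalue of absolute value $1$. This gives a homomorphism $R\longrightarrow k((s))$, which we denote by a bar.

As $\bar\zeta=1$, the representation $\bar\sigma$ factors through $\pi$. Moreover $\bar\sigma(\gamma)^N-1$ is invertible, so $H^0(\pi,\bar V)=0$ and, by duality, $H^2(\pi,\bar V)=0$. The filtration
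\[\partial\bar V\subset Z^1(\pi,\bar V)\subset Z^1(F,\bar V)\]
thus has successive quotients $\bar V$, $H^1(\pi,\bar V)$ and $\bar V$, the last one through $u\mapsto u(c)$. The operator $\bar T$ acts by $\bar\sigma(\gamma)^N$ on the two copies of $\bar V$. It acts trivially on $H^1(\pi,\bar V)$, because there it is induced by an inner automorphism. Therefore
\[\bar h=\bar f\cdot(X-1)^{(2g-2)r}.\]
This polynomial has at least two distinct roots. Hence so does $h$, and $T|_H$ is not a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(3)]
The variety $\Hom(\pi,\SL_2(\C))$ is irreducible \cite{RBC96}. The irreducible representations into $\su$ form a totally real submanifold of maximal dimension in it, so they meet every proper subvariety in a set of measure zero. By Lemma \ref{lem:faithful} and Goldman's theorem that $\Mod(\Sigma)$ acts ergodically on the $\su$ character variety \cite{Go97}, almost every $\rho\colon\pi\longrightarrow\su$ has the following properties:
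\begin{itemize}
\item[-] it is irreducible, and $\rho(a_1)$ has infinite order;
\item[-] its orbit is dense in the $\su$ character variety, so that $\dim\mathcal O(\rho)=6g-6$;
\item[-] the representation $\Phi_{\rho\otimes\chi}$ is faithful for every $\chi$ of finite order.
\end{itemize}
Fix such a $\rho$, and let $\chi$ be given by Theorem \ref{thm:main}. By Lemma \ref{lem:hermitian}, $\Phi_{\rho\otimes\chi}$ takes its values in $\PU(d_+,d_-)$. The operator $T_{a_1}$ is diagonalizable with eigenvalues of modulus one, and has infinite order in $\PGL(H)$. So the image is not discrete. The Lie algebra of its closure is nonzero and invariant under a Zariski dense subgroup, hence the image is dense in $\PU(d_+,d_-)$.

The orbit is contained in the image under $\Phi$ of the compact set of unitary representations. Its Zariski closure has dimension $6g-6$ by Theorem \ref{thm:main}.
\end{proof}

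\subsection{Pants decompositions}

We end by showing that the theorem of \cite{DLS22} fails for all the representations constructed here.

\begin{proposition}\label{prop:pants}
For every $\rho\colon\pi\longrightarrow\GL_n(\C)$ and every pair of pants $\Sigma'\subset\Sigma$ with essential boundary curves, the restriction of $\Phi_\rho$ to $\pi_1(\Sigma')$ is reducible.
\end{proposition}

\begin{proof}
After an isotopy, the disc $\Sigma\setminus S$ lies inside $\Sigma'$. The complement of the interior of $\Sigma'$ has Euler characteristic $3-2g$ and no disc component. So it has a component $\Sigma''$ of Euler characteristic $-e$, with $1\leq e\leq2g-3$.

For $\gamma\in\pi_1(\Sigma')$, the automorphism $p_\gamma$ can be realized by pushing the disc inside $\Sigma'$. It then preserves the conjugacy class of the subgroup $\pi_1(\Sigma'')$ of $F$. Hence $\Phi_\rho(\pi_1(\Sigma'))$ preserves the kernel of the restriction map
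\[H\simeq H^1(S;V)\longrightarrow H^1(\Sigma'';V).\]
The closure of $S\setminus\Sigma''$ is connected and contains $\partial S$. So $S$ retracts by deformation onto the union of $\Sigma''$ and a graph, and the restriction map is onto. Its target has dimension $er+\dim H^0(\Sigma'';V)$, which lies between $r$ and $(2g-2)r$. Since $\dim H=(2g-1)r$, the kernel is a proper nonzero subspace.
\end{proof}

\begin{thebibliography}{BKMS18}

\bibitem[AB83]{AB83} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem[Ba62]{Ba62} G. Baumslag, \emph{On generalised free products}, Math. Z. \textbf{78} (1962).

\bibitem[BM92]{BM92} S. Berman and R. V. Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. \textbf{108} (1992).

\bibitem[BKMS18]{BKMS18} I. Biswas, T. Koberda, M. Mj and R. Santharoubane, \emph{Representations of surface groups with finite mapping class group orbits}, arXiv:1702.03622.

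\bibitem[BPS21]{BPS21} C. Blanchet, M. Palmer and A. Shaukat, \emph{Heisenberg homology on surface configurations}, arXiv:2109.00515.

\bibitem[BFM24]{BFM24} Y. Bouilly, G. Faraco and A. Maret, \emph{Mapping class group orbit closures for Deroin--Tholozan representations}, arXiv:2411.10269.

\bibitem[CDM26]{CDM26} S. Cantat, C. Dupont and F. Martin-Baillon, \emph{Rigidity of the dynamics of $\mathrm{Aut}(F_n)$ on representations into a compact group}, arXiv:2603.09456.

\bibitem[DLS22]{DLS22} R. Detcherry, T. Le Fils and R. Santharoubane, \emph{Compatible pants decomposition for $\SL_2(\C)$ representations of surface groups}, arXiv:2210.09854.

\bibitem[DM24]{DM24} R. Detcherry and J. Martel, \emph{On kernels of homological representations of mapping class groups}, arXiv:2405.06748.

\bibitem[FM12]{FM12} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

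\bibitem[Fu20]{Fu20} L. Funar, \emph{On mapping class group quotients by powers of Dehn twists and their representations}, arXiv:2009.05961.

\bibitem[Go84]{Go84} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984).

\bibitem[Go97]{Go97} W. M. Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. \textbf{146} (1997).

\bibitem[GT25]{GT25} A. S. Golsefidy and N. Tamam, \emph{Closure of orbits of the pure mapping class group in the character variety}, Proc. Natl. Acad. Sci. USA (2025), doi:10.1073/pnas.2416120122.

\bibitem[GT]{GT} A. S. Golsefidy and N. Tamam, \emph{Exceptional orbits of the pure mapping class group in the character variety}, preprint.

\bibitem[Inv26]{Inv26} \emph{Invariant subvarieties, reflection groups, and non-abelian Hodge theory}, arXiv:2612.23333.

\bibitem[Ka96]{Ka96} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton University Press, 1996.

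\bibitem[KS16]{KS16} T. Koberda and R. Santharoubane, \emph{Quotients of surface groups and homology of finite covers via quantum representations}, Invent. Math. \textbf{206} (2016).

\bibitem[LL24]{LL24} A. Landesman and D. Litt, \emph{Canonical representations of surface groups}, Ann. of Math. \textbf{199} (2024).

\bibitem[LLS24]{LLS24} A. Landesman, D. Litt and W. Sawin, \emph{Big monodromy for higher Prym representations}, arXiv:2401.13906.

\bibitem[Li24]{Li24} D. Litt, \emph{Motives, mapping class groups, and monodromy}, arXiv:2409.02234.

\bibitem[Lo94]{Lo94} D. D. Long, \emph{Constructing representations of braid groups}, Comm. Anal. Geom. \textbf{2} (1994).

\bibitem[PX02]{PX02} J. P. Previte and E. Z. Xia, \emph{Topological dynamics on moduli spaces II}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[RBC96]{RBC96} A. S. Rapinchuk, V. V. Benyash-Krivetz and V. I. Chernousov, \emph{Representation varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math. \textbf{93} (1996).

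\bibitem[ST18]{ST18} N. Salter and B. Tshishiku, \emph{Arithmeticity of the monodromy of some Kodaira fibrations}, arXiv:1805.06789.

\end{thebibliography}
\end{document}
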